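\documentclass[oneside,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1: }}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\id}{id}

\swapnumbers
\theoremstyle{plain}
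\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\title{Hilbert's Third Problem for Irreducible Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two polyhedra of equal volume in a symplectic vector space are shown to be
equidecomposable by affine symplectic maps. More generally, all connected irreducible
subgroups of $\SL(n,\R)$ are determined which, together with translations and point
reflections, leave volume as the only obstruction to equidecomposability.
\end{abstract}

\section{Introduction}

A polyhedron is a finite union of $n$-dimensional convex polytopes in $\R^n$.
Let $G$ be a group of volume preserving linear maps. Two polyhedra $P$ and $Q$ are
called $G$-equidecomposable, written $P\sim Q$, if they can be dissected into convex
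polytopes $P_1,\ldots,P_r$ and $Q_1,\ldots,Q_r$ such that
\[
  Q_i=g_iP_i+x_i \quad\text{with } g_i\in G,\ x_i\in\R^n
\]
for all $i$. We call $G$ \emph{sufficient} if any two polyhedra of equal volume are
$G$-equidecomposable.

The theorem of Wallace, Bolyai and Gerwien says that $\mathrm O(2)$ is sufficient.
Hadwiger and Glur \cite{HG} showed that in the plane even $\{\pm\id\}$ is sufficient.
Hilbert's Third Problem is the same question for $\mathrm O(3)$, and Dehn \cite{Dehn}
answered it in the negative. Hadwiger \cite{Had} made the group a variable of the
theory (see also \cite{Bol,Sah}). Complete systems of invariants were found by Sydler
\cite{Syd} and Jessen \cite{Jes} for $\mathrm O(3)$ and $\mathrm O(4)$, and by Jessen
and Thorup \cite{JT} and Sah \cite{Sah} for translations alone. More recent work
treats lattice translations \cite{LL} and polygons with prescribed edge directions
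\cite{KL}. For noncommutative groups of transformations, equidecomposability is
largely an open subject (see e.g.\ \cite{KKT}).

We study Hilbert's question for general linear groups. For $n\geq3$, Dehn's obstruction
rules out every compact group. On the other hand, $\SL(n,\R)$ is sufficient for an
elementary reason: any two simplices of equal volume are equivalent under it.
This reason is absent for the groups in between. For example, let $n=2m$ and let
$\Sp(n,\R)$ be the group of a symplectic form on $\R^n$. The equivalence classes of
simplices then depend on $n(n-1)/2$ parameters, given by the symplectic areas of their
two-dimensional faces. Our first main theorem shows that these parameters do not lead
to an analog of the Dehn invariant. We write $\pm G$ for the group generated by $G$
and $-\id$.

\begin{theorem*}
Let $n=2m$ and let $G$ be $\Sp(n,\R)$ or $\pm\SL(m,\C)$. Two polyhedra in $\R^n$ are
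$G$-equidecomposable if and only if they have the same volume.
\end{theorem*}

We know of no earlier result for either group when $m\geq2$. Our second main theorem
shows that there are essentially no further irreducible examples. As in the theorem of
Hadwiger and Glur, point reflections are allowed.

\begin{theorem*}
Let $n\geq3$ and let $G$ be a connected Lie subgroup of $\SL(n,\R)$ which acts
irreducibly on $\R^n$. Then $\pm G$ is sufficient if and only if $G=\SL(n,\R)$, or
$n=2m$ and $G$ is conjugate in $\GL(n,\R)$ to one of
\[
  \Sp(n,\R),\qquad \SL(m,\C),\qquad \mathrm U(1)\cdot\SL(m,\C).
\]
\end{theorem*}

This also decides whether $G$ itself is sufficient, with one exception. For odd
$m\geq3$ the group $\SL(m,\C)$ does not contain $-\id$, and we do not know whether
point reflections are needed in this case.

The proofs use valuations. A real valued function $\Phi$ on the set $\cP(\R^n)$ of
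convex polytopes is a valuation if
\[
  \Phi(P\cup Q)+\Phi(P\cap Q)=\Phi(P)+\Phi(Q)
\]
whenever $P\cup Q$ is convex. The main tool is Theorem~\ref{flag}. It attaches to each
homogeneous obstruction a flag of subspaces, such that only the action of $G$ on the
successive quotients of this flag has to be considered.

The classification of translation and $\SL(n,\R)$-invariant valuations goes back to
Blaschke; for polytopes and without regularity assumptions see \cite{LM,LR}. Our third
main theorem shows that symplectic invariance already gives the same answer.

\begin{theorem*}
Let $n$ be even. A map $\Phi\colon\cP(\R^n)\to\R$ is a translation and
$\Sp(n,\R)$-invariant valuation if and only if there exist a constant $c\in\R$ and an
additive function $\xi\colon\R\to\R$ such that
\[
  \Phi(P)=c+\xi(\vol P)
\]
for all $P\in\cP(\R^n)$.
\end{theorem*}

Continuous and generalized valuations invariant under Lorentz, symplectic and complex
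special linear groups have been studied in \cite{AF}, \cite{Fai} and \cite{ABDK},
respectively. Results of that kind do not apply to equidecomposability, since
invariants like Dehn's have no continuity properties.

\section{Background Material}

For convex polytopes and valuations we refer to \cite{Sch}, and for algebraic groups
and nilpotent orbits to \cite{Bor,CM}. Throughout, $V$ is a real vector space of
dimension $n\geq1$ with origin $o$, and $\cP(V)$ is the set of nonempty convex
polytopes in $V$. The indicator function of a set $A$ is $\one_A$.

\emph{From now on all valuations are real valued and translation invariant.}
No regularity is assumed. A valuation $\Phi$ on $\cP(V)$ is simple if it vanishes on
polytopes of dimension less than $n$. It has degree $k$ if $\Phi(NP)=N^k\Phi(P)$ for
all $P$ and all positive integers $N$, and hence for all positive rational $N$.

The first result is due to Volland and Groemer (see \cite[Section 6.2]{Sch}).

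\begin{theorem}\label{linear}
Let $\Phi$ be a valuation, $P_i\in\cP(V)$ and $a_i\in\Z$. If $\sum a_i\one_{P_i}=0$,
then $\sum a_i\Phi(P_i)=0$. If $\Phi$ is simple, it is enough that
$\sum a_i\one_{P_i}=0$ almost everywhere.
\end{theorem}

The next theorem collects results of Hadwiger \cite{Had} and McMullen \cite{McM1,McM2}.

\begin{theorem}\label{hom}
Let $\Phi$ be a valuation on $\cP(V)$.
\begin{enumerate}[(i)]
\item $\Phi(N_1P_1+\ldots+N_rP_r)$ is a polynomial in the integers $N_1,\ldots,N_r\geq0$.
\item $\Phi$ is a sum of valuations of degrees $0,\ldots,n$. A valuation of degree $0$ is
constant, and one of degree $n$ has the form $\xi\circ\vol$ with $\xi$ additive.
\item If $\Phi$ is simple and of degree $k$, then $\Phi(-P)=(-1)^{n-k}\Phi(P)$.
\end{enumerate}
\end{theorem}

The components in (ii) are linear combinations of the maps $P\mapsto\Phi(NP)$.
So they inherit simplicity and invariance under linear maps from $\Phi$.

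Let $\mathcal S(V)$ be the additive group generated by the functions $\one_P$, taken
modulo null sets and modulo translations. It is a rational vector space
\cite{JT,Sah}. This gives the following version of Hadwiger's criterion \cite{Had}.
We include the proof, since $G$ need not consist of isometries. The cancellation
argument is due to Zylev \cite{Zyl}.

\begin{lemma}\label{criterion}
A group $G$ of volume preserving linear maps is sufficient if and only if every
simple $G$-invariant valuation of degree $k$ with $0<k<n$ vanishes.
\end{lemma}
\begin{proof}
If $G$ is sufficient, then $2P$ is equidecomposable with $2^n$ disjoint translates of
$P$. Such a valuation therefore satisfies $2^k\Phi(P)=2^n\Phi(P)$.

Conversely, suppose that these valuations vanish and that $\vol P=\vol Q$.
By Theorem~\ref{hom}, every $G$-invariant linear functional
$\mathcal S(V)\to\mathbb Q$ takes the same value at $\one_P$ and $\one_Q$.
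So $\one_P-\one_Q$ is a sum of elements $s-gs$ with $s\in\mathcal S(V)$ and $g\in G$.
Thus $\one_P+\sum\one_{R_i}=\one_Q+\sum\one_{R_i'}$ almost everywhere, where
$R_i\sim R_i'$. Cutting along all facet hyperplanes gives $P\cup R\sim Q\cup R$ for a
polyhedron $R$ disjoint from $P\cup Q$.

We can dissect $R$ and cancel the parts one at a time, so we may assume
$2\vol R<\vol Q$. The equidecomposition carries $R$ to some $R'\subseteq Q\cup R$.
Since $\vol(Q\setminus R')>\vol R$, cutting with a fine cubical grid yields a polyhedron
$R''\subseteq Q\setminus R'$ with $R''\sim R$. It overlaps neither $R$ nor $R'$.
Up to null sets we obtain
\[
  P\sim(Q\cup R)\setminus R'\sim(Q\cup R)\setminus R''\sim(Q\cup R)\setminus R=Q.\qedhere
\]
\end{proof}

Finally we recall two facts from Lie theory, which are needed only in
Section~\ref{sec:irr}. For an $n\times n$ matrix $x$, let $D(x)$ be half the dimension
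of its $\GL(n,\C)$-conjugacy class. If $x$ is semisimple with eigenvalue
multiplicities $n_i$, or nilpotent with $(n_i)$ the conjugate of its Jordan partition,
then
\begin{equation}\label{eq:D}
  2D(x)=n^2-\sum n_i^2 .
\end{equation}
The first fact is elementary for semisimple $x$; for nilpotent $x$ see \cite{Ste}.

\begin{theorem}\label{springer}
Let $x$ be semisimple or nilpotent. The $x$-invariant complete flags in $\C^n$ form a
subvariety of codimension $D(x)$ in the variety of all complete flags.
\end{theorem}

\begin{theorem}\label{dynkin}
Let $\fa\subseteq\fsl(M)$ be a complex simple Lie algebra acting irreducibly on $M$.
If some root vector has rank at most two, then $\fa=\fsl(M)$, or $\fa=\fsp(M)$, or
$\fa$ preserves a nondegenerate symmetric form.
\end{theorem}

This is read off from the indices of representations computed by Dynkin
\cite[\S2]{Dyn}. Long root vectors lie in the closure of every nonzero nilpotent
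orbit, so we may take the root to be long. If the Jordan blocks of the root vector have
size at most two, its rank is the index of $M$. Index one occurs only for the natural
modules of $\fsl$ and $\fsp$ and their duals. Index two occurs only for the natural
modules of $\fso$, the $7$-dimensional module of $G_2$, and the $8$-dimensional spin
modules of $\fso_7$ and $\fso_8$. All of these are orthogonal. Otherwise there is one
block of size three and the others are trivial, so the coroot has only even eigenvalues
on $M$. If $\fa$ had rank at least two, some root would take the value $1$ on this
coroot, and its root vector would act as zero. Hence $\fa=\fsl_2$ and $M$ is its
orthogonal $3$-dimensional module.

\section{Shears and Direct Sums}

Let $V=S\oplus T$. A \emph{shear along $S$} is a linear map inducing the identity on
$S$ and on $V/S$. These shears are generated by the maps $y\mapsto y+\eta(y)x$, where
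$x\in S$ and $\eta$ is a linear functional vanishing on $S$. We write $\delta_N$ for
the linear map which is multiplication by $N$ on $S$ and the identity on $T$.

Our first lemma extends polynomiality to these partial dilations. Identity
\eqref{eq:vertex} in its proof is a known relation in the ring of polytopes
(cf.\ \cite{Mor}), which we apply fiber by fiber.

\begin{lemma}\label{partial}
Let $\Phi$ be a valuation which is invariant under all shears along $S$, and let
$P\in\cP(V)$. Then $\Phi(\delta_NP)$ is a polynomial in the integer $N\geq0$. Its
degree has a bound which does not depend on $\Phi$.
\end{lemma}
\begin{proof}
Let $K\in\cP(S)$ and let $p_1,\ldots,p_M\in S$ be a list of points which contains all
vertices of $K$. We claim that
\begin{equation}\label{eq:vertex}
  \sum_{I\subseteq\{1,\ldots,M\}}(-1)^{|I|}\,\one_{(N+M-|I|)K+\sum_{i\in I}p_i}=0 .
\end{equation}
For each nonempty face $F$ of $K$, choose a vertex $v_F$ of $F$, and let $v_F+C_F$ be the
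tangent cone of $K$ along $F$. The Brianchon--Gram relation gives
\[
  \one_{tK}=\sum_F(-1)^{\dim F}\one_{tv_F+C_F}
\]
for $t>0$. It also holds for $t=0$, as one sees by translating $K$ to contain $o$ and
letting $t$ decrease to $0$. Insert this into \eqref{eq:vertex} and fix $F$, say with
$v_F=p_j$. For $j\notin I$, the terms belonging to $I$ and $I\cup\{j\}$ cancel.
This proves the claim.

For $y\in T$ let $P_y=\{x\in S:x+y\in P\}$. Fix a finite system of inequalities
defining $P$. Each vertex of $P_y$ is the unique solution of some subsystem of the
corresponding equations. Hence there are affine maps
$p_1,\ldots,p_M\colon T\to S$ such that, for every $y$, all vertices of $P_y$ are among
the points $p_i(y)$. The set
\[
  P_I=\Big\{(N+M-|I|)x+\sum_{i\in I}p_i(y)+y \;:\; y\in T,\ x\in P_y\Big\}
\]
is the image of $\delta_{N+M-|I|}P$ under a shear along $S$ and a translation.
Applying \eqref{eq:vertex} to each nonempty fiber gives
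$\sum(-1)^{|I|}\one_{P_I}=0$. By Theorem~\ref{linear},
\[
  \sum_{j=0}^M(-1)^j\binom Mj\Phi(\delta_{N+M-j}P)=0
\]
for all $N\geq0$. So $\Phi(\delta_NP)$ is a polynomial of degree less than $M$.
\end{proof}

The next lemma is well known. The method, in which a dissection of a simplex into two
simplices yields Cauchy's equation and thereby forces a degree of homogeneity, is used
for example in \cite{LR} and \cite[Theorem 4.1]{Par}.

\begin{lemma}\label{sl}
Let $n\geq2$. Every simple $\SL(V)$-invariant valuation $\Phi$ has degree $n$.
\end{lemma}
\begin{proof}
There is a function $\alpha$ with $\Phi(\Delta)=\alpha(\vol\Delta)$ for all
$n$-dimensional simplices $\Delta$. Subdividing an edge cuts a simplex into two
simplices with any prescribed ratio of volumes. Hence
$\alpha(a+b)=\alpha(a)+\alpha(b)$, and so $\Phi(N\Delta)=N^n\Phi(\Delta)$.
The assertion follows by triangulation.
\end{proof}

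By Lemma~\ref{criterion}, this shows in particular that $\SL(n,\R)$ is sufficient.

A \emph{$k$-sum of type $(d_1,\ldots,d_k)$} is a translate of a polytope
$A_1+\ldots+A_k$, where $V=V_1\oplus\ldots\oplus V_k$, $A_i\in\cP(V_i)$ and
$\dim A_i=\dim V_i=d_i\geq1$. Shearing one summand produces an error which consists
of sums of a different type.

\begin{lemma}\label{slant}
Let $V=X\oplus Y$ with $d=\dim X$ and $0<d<n$. Let $\Phi$ be a simple valuation on
$\cP(V)$. If $d\geq2$, assume that $\Phi$ vanishes on all $2$-sums of type
$(d-1,n-d+1)$. Then
\[
  \Phi(A+gB)=\Phi(A+B)
\]
for all $A\in\cP(X)$, $B\in\cP(Y)$ and all shears $g$ along $X$.
\end{lemma}
\begin{proof}
We may assume that $A$ and $B$ are full-dimensional in $X$ and $Y$. The hypothesis does
not depend on $Y$, so it suffices to treat $g(y)=y+\eta(y)x$ with $x\neq o$ and
$\eta\neq0$. After translating $B$ we have $\eta>0$ on $B$. Put
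\[
  C=\{y+tx: y\in B,\ 0\leq t\leq\eta(y)\}.
\]
For a facet $F$ of $A$ which is not parallel to $x$, let $\varepsilon_F=1$ if $x$
points out of $A$ at $F$, and $\varepsilon_F=-1$ otherwise. Almost everywhere we have
\[
  \one_{A+gB}-\one_{A+B}=\sum_F\varepsilon_F\one_{F+C},
\]
because on almost every line parallel to $x$ which meets $A+B$ this reads
$\one_{[a+h,b+h]}-\one_{[a,b]}=\one_{[b,b+h]}-\one_{[a,a+h]}$.
If $d\geq2$, each $F+C$ is a $2$-sum of type $(d-1,n-d+1)$. If $d=1$, the right side
consists of two translates of $C$ with opposite signs. Now apply
Theorem~\ref{linear}.
\end{proof}

We can remove all these errors at once by choosing the type as unbalanced as possible.

\begin{theorem}\label{flag}
Let $\Phi\neq0$ be a simple $G$-invariant valuation of degree $k$, where
$G\subseteq\GL(V)$ and $0<k<n$. Then there exist subspaces
$\{o\}=U_0\subset U_1\subset\ldots\subset U_k=V$, with quotients $X_i=U_i/U_{i-1}$ of
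dimension $d_i\geq1$, and a nonzero function
$\varphi\colon\cP(X_1)\times\ldots\times\cP(X_k)\to\R$ such that:
\begin{enumerate}[(i)]
\item $\varphi$ is a simple valuation of degree one in each argument;
\item if $g\in G$ preserves all $U_i$ and induces $g_i$ on $X_i$, then
$\varphi(g_1B_1,\ldots,g_kB_k)=\varphi(B_1,\ldots,B_k)$;
\item $d_1\leq\ldots\leq d_{k-1}<d_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
We obtain $\varphi$ by restricting $\Phi$ to suitable $k$-sums.

\step{1. Choice of Type}
In suitable affine coordinates, a given $n$-dimensional simplex is
$\Delta=\{1\geq t_1\geq\ldots\geq t_n\geq0\}$. The hyperplanes $t_i\in\Z$ cut $N\Delta$
into pieces indexed by the integer sequences $N>a_1\geq\ldots\geq a_n\geq0$. This is
Hadwiger's canonical dissection \cite{Had}. If the sequence has $j$ blocks of equal
terms, the piece is a $j$-sum. Up to translation it depends only on the blocks, and
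given blocks occur for $\binom Nj$ sequences. A $j$-sum with $j\geq k$ is also a
$k$-sum. So if $\Phi$ vanished on all $k$-sums, $N^k\Phi(\Delta)$ would be a polynomial
in $N$ of degree less than $k$. This would give $\Phi(\Delta)=0$ for all $\Delta$, and
hence $\Phi=0$.

Among the $k$-sums on which $\Phi$ is nonzero, choose one for which
$d_1^2+\ldots+d_k^2$ is maximal. Let $V=V_1\oplus\ldots\oplus V_k$ be its
decomposition, ordered such that $d_1\leq\ldots\leq d_k$. Put $U_i=V_1+\ldots+V_i$,
identify $X_i$ with $V_i$, and define
\[
  \varphi(A_1,\ldots,A_k)=\Phi(A_1+\ldots+A_k),\qquad A_i\in\cP(V_i).
\]
This is a simple valuation in each argument. By Theorem~\ref{hom},
$\varphi(N_1A_1,\ldots,N_kA_k)$ is a homogeneous polynomial of degree $k$. It vanishes
if some $N_i$ is zero, so it is a multiple of $N_1\cdots N_k$. This proves (i).

\step{2. Shears}
Let $\Gamma$ be the set of all $u\in\GL(V)$ such that
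\[
  \Phi\big(hu(A_1+\ldots+A_k)\big)=\Phi\big(h(A_1+\ldots+A_k)\big)
\]
for all $h\in\GL(V)$ and all $A_i\in\cP(V_i)$. Since $h$ is arbitrary, $\Gamma$ is a
group. Let $i\neq j$ and $d_i\leq d_j$. Consider the simple valuation
$Q\mapsto\Phi(h(Q+\sum_{l\neq i,j}A_l))$ on $\cP(V_i\oplus V_j)$. If $d_i\geq2$, it
vanishes on $2$-sums of type $(d_i-1,d_j+1)$, because
$(d_i-1)^2+(d_j+1)^2>d_i^2+d_j^2$. By Lemma~\ref{slant}, $\Gamma$ contains all shears of
$V_i\oplus V_j$ along $V_i$, extended by the identity on the other summands.

In particular, $\Gamma$ contains every map which preserves all $U_i$ and induces the
identity on all $X_i$. A map $g$ as in (ii) is the composition of
$g_1\oplus\ldots\oplus g_k$ with such a map. This proves (ii).

\step{3. Dimensions}
Since $k<n$, we have $d_k\geq2$. Suppose that $d_{k-1}=d_k$. By step 2, $\Gamma$ contains
the shears of $V_{k-1}\oplus V_k$ along $V_{k-1}$ as well as those along $V_k$.
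Every elementary matrix of $\SL(V_k)$ is a commutator of two such shears. Hence
$\varphi$ is $\SL(V_k)$-invariant in its last argument. By Lemma~\ref{sl} it has degree
$d_k$ in this argument. Together with (i) this gives $\varphi=0$, a contradiction.
\end{proof}

We will use this theorem together with the following consequence of
Lemma~\ref{partial}.

\begin{lemma}\label{divisible}
Let $\varphi$ be as in Theorem~\ref{flag} and let $X_i=S_i\oplus T_i$. Assume that, for
each $i$, the function $\varphi$ is invariant under the shears along $S_i$ in its
$i$-th argument. Then, for all $B_i\in\cP(X_i)$,
\[
  f(N)=\varphi(\delta_NB_1,\ldots,\delta_NB_k)
\]
is a polynomial which is divisible by $N^r$, where $r$ is the number of nonzero spaces
$S_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{partial}, $\varphi(\delta_{N_1}B_1,\ldots,\delta_{N_k}B_k)$ is a
polynomial of bounded degree in each $N_i$ separately, and hence a polynomial.
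By simplicity it vanishes if $N_i=0$ and $S_i\neq\{o\}$.
\end{proof}

\section{Main Results on $\Sp(n,\R)$ and $\SL(m,\C)$}

In this section we prove the first main theorem. Let $n=2m$ and let $\omega$ be a
symplectic form on $V$. If $\omega(x,z)=0$, a direct calculation shows that
\begin{equation}\label{eq:gxz}
  g_{x,z}(y)=y+\omega(z,y)x+\omega(x,y)z
\end{equation}
defines a symplectic map.

\begin{theorem}\label{sp}
Every simple $\Sp(n,\R)$-invariant valuation of degree $k$ with $0<k<n$ vanishes.
\end{theorem}
\begin{proof}
Suppose not. Take $U_i$ and $\varphi$ from Theorem~\ref{flag}, and choose $B_i$ with
$\varphi(B_1,\ldots,B_k)\neq0$.

\step{1. Normal Form}
Refine $(U_i)$ to a complete flag $F_1\subset\ldots\subset F_n$. There is a basis with
$F_a=\lin\{e_1,\ldots,e_a\}$ in which each $e_a$ has exactly one partner $e_b$ with
$\omega(e_a,e_b)\neq0$. To see this, let $e_1$ span $F_1$, let $b$ be minimal with
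$\omega(e_1,F_b)\neq0$, and choose $e_b\in F_b$ with $\omega(e_1,e_b)=1$. The projection
$y\mapsto\omega(y,e_b)e_1+\omega(e_1,y)e_b$ preserves every $F_a$. So we can continue
by induction in its kernel, which is the $\omega$-orthogonal complement of
$\lin\{e_1,e_b\}$.

Let $V_i$ be spanned by the basis vectors in $U_i\setminus U_{i-1}$, and identify it
with $X_i$. Let $V_{ij}$ be spanned by the basis vectors in $V_i$ whose partner lies in
$V_j$. Put
\[
  S_i=V_{ik},\qquad T_i=\bigoplus_{j<k}V_{ij}.
\]
Since $\dim V_{ik}=\dim V_{ki}$, we have
\begin{equation}\label{eq:dims}
  \dim S_1+\ldots+\dim S_k=d_k .
\end{equation}

Suppose that $S_k=V_k$. Then $d_k$ is even, and the map which is $-\id$ on $V_k$ and
$\id$ on $U_{k-1}$ is symplectic. It leaves $\varphi$ invariant by
Theorem~\ref{flag}(ii) and changes its sign by Theorem~\ref{hom}(iii). This is
impossible. Hence $\dim S_k<d_k$. For $i<k$ we have $\dim S_i\leq d_i<d_k$ as well.
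By \eqref{eq:dims}, at least two of the spaces $S_i$ are nonzero.

\step{2. Shears}
Fix $i$, and let $x\in S_i$ and $z\in\bigoplus_{j<k}V_{ji}$. The functional
$\omega(x,\cdot)$ vanishes on $U_{k-1}$, which contains $z$. So $g_{x,z}$ is
symplectic. Moreover, the last term in \eqref{eq:gxz} vanishes on $U_{k-1}$ and takes
values in $U_{k-1}$, so it does not affect the quotients. The functional
$\omega(z,\cdot)$ vanishes on $S_i$ and on all $V_l$ with $l\neq i$, and every
functional with this property arises in this way. Thus $g_{x,z}$ preserves the flag,
induces $y\mapsto y+\omega(z,y)x$ on $X_i$, and induces the identity on the other
quotients. Hence Lemma~\ref{divisible} applies. By step 1, the polynomial $f$ is
divisible by $N^2$.

\step{3. Homogeneity}
Let $h_N$ be multiplication by $N$ on $S_1+\ldots+S_{k-1}$, multiplication by $1/N$ on
$T_k$, and the identity on the remaining basis vectors. This map is symplectic.
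It induces $\delta_N$ on $X_i$ for $i<k$, and $N^{-1}\delta_N$ on $X_k$. By
Theorem~\ref{flag}, $f(N)=Nf(1)$ for $N\geq1$. Since $f(1)\neq0$, this contradicts
step 2.
\end{proof}

In the complex case we start from the smallest subspace of the flag instead of the
largest quotient.

\begin{theorem}\label{slc}
Every simple $\SL(m,\C)$-invariant valuation on $\cP(\C^m)$ of degree $k$ with $1<k<2m$
vanishes.
\end{theorem}
\begin{proof}
Suppose not. Take $U_j$ and $\varphi$ from Theorem~\ref{flag}, and choose $B_j$ with
$\varphi(B_1,\ldots,B_k)\neq0$. Since $k\geq2$, part (iii) of that theorem gives
\begin{equation}\label{eq:small}
  kd_1<2m .
\end{equation}
Put $U=U_1$, $E=U+iU$ and $e=\dim_\C E\leq d_1$. Choose real complements
$S_j\oplus T_j$ of $U_{j-1}$ in $U_j$ such that $E\cap U_j=S_1\oplus\ldots\oplus S_j$,
and identify them with the quotients $X_j$. Then $S_1=U$ and $T_1=\{o\}$, and
$T=T_2\oplus\ldots\oplus T_k$ is a real complement of $E$.

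\step{1. Shears}
Let $j\geq2$ and $x\in S_j$. Let $\eta$ be a real linear functional which vanishes on
$E$ and on all $T_l$ with $l\neq j$. Write $x=x_0+ix_1$ with $x_0,x_1\in U$. The complex
linear functional $\zeta(y)=\eta(y)-i\eta(iy)$ vanishes on $E$. So
$g(y)=y+\zeta(y)ix_1$ belongs to $\SL(m,\C)$ and is the identity on $U$. Modulo $U$ we
have $g(y)\equiv y+\eta(y)x$. Thus $g$ preserves the flag, induces this shear on $X_j$,
and induces the identity on the other quotients. Hence Lemma~\ref{divisible} applies.

\step{2. Homogeneity}
Let $y\in T$ and write $iy=y'+u+iu'$ with $y'\in T$ and $u,u'\in U$. Then $y-u'$ lies in
the complex subspace $(T+U)\cap i(T+U)$. So this subspace contains a complex
complement $T'$ of $E$. Let $h_N$ be multiplication by $N$ on $E$ and the identity on
$T'$. Since $T'\subseteq T+U$, we have $h_Ny\equiv y$ modulo $U$ for $y\in T$.
Hence $h_N$ preserves the flag and induces $\delta_N$ on every $X_j$. Its complex
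determinant is $N^e$, so $q^{-e}h_{q^m}\in\SL(m,\C)$ for all positive integers $q$.
Theorem~\ref{flag} yields
\begin{equation}\label{eq:fq}
  f(q^m)=q^{ek}f(1),\qquad f(1)\neq0 .
\end{equation}

\step{3. Comparison}
If $E=U$, then $f(N)=Nf(1)$, so \eqref{eq:fq} gives $ek=m$. Since $d_1=2e$, this
contradicts \eqref{eq:small}. If $E\neq U$, then at least two spaces $S_j$ are nonzero
and $f$ is divisible by $N^2$. Now \eqref{eq:fq} gives $2m\leq ek\leq kd_1$, which again
contradicts \eqref{eq:small}.
\end{proof}

We arrive at the nontrivial direction of the first main theorem.

\begin{corollary}\label{positive}
For $n=2m$, the groups $\Sp(n,\R)$ and $\pm\SL(m,\C)$ are sufficient.
\end{corollary}
\begin{proof}
Since $n$ is even, a simple valuation of degree one which is invariant under $-\id$
vanishes by Theorem~\ref{hom}(iii). The assertion now follows from
Theorems~\ref{sp} and~\ref{slc} and Lemma~\ref{criterion}.
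\end{proof}

\section{Main Results on Irreducible Groups}\label{sec:irr}

In this section we construct obstructions for all remaining irreducible groups.
Let $V=\R^n$ with $n\geq3$. We start with Dehn's invariant, which can be adapted to
every signature.

\begin{lemma}\label{dehn}
The orthogonal group of a nondegenerate symmetric form $\beta$ on $V$ is not
sufficient.
\end{lemma}
\begin{proof}
Replacing $\beta$ by $-\beta$ if necessary, we may assume that $\beta$ is positive
definite on some plane. Let $\theta=\arccos\frac13$, which is not a rational multiple
of $\pi$. Choose an additive function $\chi\colon\R\to\R$ with $\chi(\pi)=0$ and
$\chi(\theta)=1$. For $n$-dimensional $P$ put
\[
  \Psi(P)=\sum_F\vol_{n-2}(F)\,\chi(\theta_F).
\]
Here $F$ ranges over the $(n-2)$-dimensional faces whose $\beta$-normal plane is
positive definite, $\theta_F$ is the dihedral angle measured in this plane, and the
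volume is the one induced by $\beta$. Dehn's argument applies separately to the faces
parallel to a fixed subspace. It shows that $\Psi$ is a simple valuation. Clearly
$\Psi$ is invariant and has degree $n-2$.

Choose a subspace $W$ with a basis $e_1,e_2,e_3$ in which $\beta$ is
$t_1^2+t_2^2\pm t_3^2$. For the positive sign, let $\Delta\subset W$ be a regular
tetrahedron. For the negative sign, let
\[
  \Delta=\conv\{\tfrac12e_3,\,-\tfrac12e_3,\,e_1,\,\cos\theta\,e_1+\sin\theta\,e_2\}.
\]
In the second case, only the edge parallel to $e_3$ has a positive definite normal plane
in $W$. In both cases all contributing angles equal $\theta$. Let $C$ be a
full-dimensional parallelotope in $W^\perp$. The $(n-2)$-dimensional faces of $\Delta+C$
which involve a proper face of $C$ and occur in the sum come in pairs of translates with
supplementary angles. Their terms cancel, so $\Psi(\Delta+C)>0$. Now apply
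Lemma~\ref{criterion}.
\end{proof}

From now on $G$ is a connected Lie subgroup of $\SL(n,\R)$ which acts irreducibly.
Its Lie algebra $\fg$ is reductive. It is the sum of a semisimple ideal $\fs$ and a
center, which is zero or spanned by a complex structure. Therefore $\fg_\C$ is the Lie
algebra of a connected reductive algebraic group $\bG\subseteq\SL(n,\C)$, which is
defined over $\R$ and contains $G$.

Let $k\in\{1,2\}$ be such that $n-k$ is even. In this section a \emph{flag} is a chain
of subspaces $U_k\subset\ldots\subset U_{n-1}$ with $\dim U_j=j$. Its \emph{panels} are
the chains obtained by omitting one member.

\begin{lemma}\label{hadwiger}
Suppose that there is a flag $\cF=(U_k,\ldots,U_{n-1})$ in $V$ such that
\begin{enumerate}[(i)]
\item $\det(g|_{U_k})=1$ for every $g$ in the stabilizer $G_\cF$, and
\item no nonzero element of $\fg$ preserves a panel of $\cF$.
\end{enumerate}
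Then $\pm G$ is not sufficient.
\end{lemma}
\begin{proof}
Fix a volume on $U_k$ and a side of $U_j$ in $U_{j+1}$ for each $j$, where $U_n=V$.
The Hadwiger functional of $\cF$ is
\[
  H(P)=\sum\varepsilon_k\cdots\varepsilon_{n-1}\vol_k(F_k).
\]
The sum is over all chains of faces $F_k\subset\ldots\subset F_n=P$ such that $F_j$ is
$j$-dimensional and parallel to $U_j$. The sign $\varepsilon_j$ is $1$ if $F_{j+1}$ lies
on the chosen side of $F_j$, and $-1$ otherwise. This is a simple valuation of degree
$k$ (see \cite{Had,JT}). For $g\in G_\cF$ we have $H(gP)=\det(g|_{U_k})H(P)=H(P)$,
where the first equality uses $\det g=1$. Hence
\[
  \Psi(P)=\sum_{g\in G_\cF\backslash G}H(gP)
\]
is well defined. Only finitely many terms are nonzero, since $P$ has finitely many
chains of faces. So $\Psi$ is a simple $G$-invariant valuation of degree $k$. It is
invariant under $-\id$ by Theorem~\ref{hom}(iii). By Lemma~\ref{criterion}, it remains
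to show that $\Psi\neq0$.

Choose a simplex $\Delta$ with a chain of faces parallel to $\cF$. Its other chains of
faces are parallel to flags $\cF_1,\ldots,\cF_r$ different from $\cF$. Let $\mathbf Q$ be
the stabilizer of $\cF$ in $\GL(n,\C)$. If some real $q\in\mathbf Q$ moves all $\cF_i$
outside the orbit $\bG\cF$, then $\Psi(q\Delta)=H(q\Delta)\neq0$.

Suppose that there is no such $q$. The real points are Zariski dense in the irreducible
variety $\mathbf Q$. So for some $i$ the closure of $\bG\cF$ contains the closure of
$\mathbf Q\cF_i$. The latter is a Schubert variety of positive dimension. It therefore
contains a one-dimensional Schubert variety, which is a projective line through $\cF$
consisting of flags with a common panel. Since $\bG\cF$ is open in its closure, it
contains infinitely many points of this line. Thus the stabilizer of this real panel in
$\bG$ has positive dimension, which contradicts (ii).
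\end{proof}

If there is no such flag, a dimension count of the kind used for generic stabilizers
(cf.\ \cite{AVE}) produces a very large conjugacy class. For a real element $x$ of $\bG$
put $a_x=\operatorname{Ad}x-\id$, and for $x\in\fg$ put $a_x=\operatorname{ad}x$. These
operators act on all $n\times n$ matrices, where they have rank $2D(x)$. Let $c(x)$ be
the rank of $a_x$ on $\fg$.

\begin{lemma}\label{large}
Suppose that no flag satisfies both conditions of Lemma~\ref{hadwiger}. Then there is a
real nonscalar matrix $x$ such that either
\begin{enumerate}[(a)]
\item $x\in\bG$ is diagonalizable over $\R$ and $c(x)\geq D(x)-1$, or
\item $x\in\fg$ is semisimple or nilpotent and $c(x)\geq D(x)-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that condition (i) fails for a flag and an element $g$. The stabilizer of the
flag in $\bG$ contains the elliptic, hyperbolic and unipotent factors of $g$. One of the
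first two, say $x$, satisfies $\det(x|_{U_k})\neq1$. If $x$ is the elliptic factor, this
determinant is $-1$, so the eigenvalues on $U_k$ are real because $k\leq2$. The other
eigenvalues are real since the flag is preserved. In both cases $x$ is diagonalizable
over $\R$. It is not scalar, because $\det x=1$ and $n-k$ is even. If condition (ii)
fails, then some panel is preserved by a nonzero semisimple or nilpotent element of
$\fg$, by the additive Jordan decomposition.

The invariant subspaces of a semisimple element depend only on its eigenspace
decomposition. Up to $\bG$-conjugacy, only finitely many such decompositions and
finitely many nilpotent elements occur. Furthermore, the real flags are Zariski dense in
the complex ones. Hence for one of the above elements $x$, the set $\bG\cdot Y^x$ is
dense in $Y$. Here $Y$ is the variety of complex flags if $x\in\bG$, and a variety of
complex panels with fixed dimensions if $x\in\fg$, while $Y^x$ is the subvariety of
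$x$-invariant chains.

The centralizer of $x$ has codimension $c(x)$ in $\bG$ and preserves $Y^x$. Thus
$\dim Y\leq c(x)+\dim Y^x$. Every invariant chain can be refined to an invariant
complete flag, so $\dim Y^x\leq\binom n2-D(x)$ by Theorem~\ref{springer}. Finally,
$\dim Y\geq\binom n2-1$ for flags and $\dim Y\geq\binom n2-3$ for panels.
\end{proof}

We now determine the groups for which such an element exists.

\begin{theorem}\label{list}
Suppose that $G$ preserves no nondegenerate symmetric form and that there is an element
$x$ as in Lemma~\ref{large}. Then $G$ is one of the groups listed in the second main
theorem.
\end{theorem}
\begin{proof}
Write $c=c(x)$ and $D=D(x)$.

\step{1. Complex Structures}
Suppose that $V_\C$ is reducible. Then $G$ commutes with a complex structure $J$.
So $V=\C^m$ with $m\geq2$, and $x$ is complex linear. Let $c_1$ and $c_2$ be the real
ranks of $a_x$ on the complex linear and on the antilinear maps, so that $2D=c_1+c_2$.
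If $x$ is semisimple with multiplicities $m_\lambda$ on $\C^m$, then
\[
  c_1=2\Big(m^2-\sum m_\lambda^2\Big)\leq
  2\Big(m^2-\sum m_\lambda m_{\bar\lambda}\Big)=c_2 .
\]
If $x$ is nilpotent, it commutes with the conjugation defined by a Jordan basis, so
$c_1=c_2$. In both cases
\begin{equation}\label{eq:c1}
  c\geq D-3\geq c_1-3 .
\end{equation}
A nonreal complex scalar has $c=0$ and $D=m^2\geq4$. So $x$ is not a complex scalar,
and therefore $c_1\geq4(m-1)$.

Let $\fh=\fg+J\fg\subseteq\fgl(m,\C)$. This is the Lie algebra of the reductive group
which $\bG$ induces on the $i$-eigenspace of $J$. Conjugacy classes and adjoint orbits
of connected reductive groups have even dimension. Hence the real dimensions of $a_x\fh$
and $a_x\fgl(m,\C)$ are multiples of $4$. By \eqref{eq:c1}, these two spaces are equal.
Decompose $\fgl(m,\C)=\fh\oplus\fh^\perp$ with respect to the trace form. Then
$a_x\fh^\perp\subseteq\fh\cap\fh^\perp=0$. Since
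$[\fh,\fh^\perp]\subseteq\fh^\perp$, it follows that $a_x\fh$ commutes with $\fh^\perp$.
The elements of $\fh$ commuting with $\fh^\perp$ form an ideal of $\fgl(m,\C)$. This
ideal contains the nonzero traceless subspace $a_x\fh$, and so it contains $\fsl(m,\C)$.

Thus $\fs+J\fs=\fsl(m,\C)$, and $\fs\cap J\fs$ is an ideal of this algebra. If it is
nonzero, then $\fs=\fsl(m,\C)$, and $G$ is $\SL(m,\C)$ or $\mathrm U(1)\cdot\SL(m,\C)$.
Otherwise $\fs$ is a real form and $c=c_1/2$. Then \eqref{eq:c1} gives $c_1\leq6$, so
$m=2$. In this case $G$ lies in a conjugate of $\mathrm U(2)$ or $\mathrm U(1,1)$ and
preserves a nondegenerate symmetric form, which was excluded.

\step{2. Weights}
From now on let $V_\C$ be irreducible. Then $\fg$ is semisimple. An invariant bilinear
form on $V_\C$ is unique up to a factor and can be chosen real, so $V_\C$ is not
orthogonal. Choose a maximal torus of $\bG$ and a function $\rho\geq0$ on its weights as
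follows. If $x$ is semisimple, let $x$ lie in the torus or in its Lie algebra. Put
$\rho(\mu)=0$ if $\mu$ is trivial on $x$, and $\rho(\mu)=1$ otherwise. If $x$ is
nilpotent, let the Lie algebra of the torus contain the neutral element $h$ of an
$\fsl_2$-triple for $x$, and put $\rho(\mu)=\min\{1,|\mu(h)|/2\}$. The rank of $a_x$ on a
module is the sum of $\rho$ over its weights. For nilpotent $x$ this is checked on
irreducible $\fsl_2$-modules. If $\mu_1,\ldots,\mu_n$ are the weights of $V_\C$, we get
\begin{equation}\label{eq:rho}
  c=\sum_{\alpha\text{ root}}\rho(\alpha),\qquad 2D=\sum_{a,b}\rho(\mu_a-\mu_b).
\end{equation}

\step{3. Tensor Products}
We exclude the case $\fg_\C=\fsl_2\oplus\fa$ and $V_\C=\C^2\otimes\C^m$ with $m\geq3$.
Write the weights as $\varepsilon_a\pm\eta$, and put
\[
  c'=\sum_{a,b}\rho(\varepsilon_a-\varepsilon_b),\qquad
  s=\sum_{a,b}\rho(\varepsilon_a-\varepsilon_b+2\eta).
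\]
By \eqref{eq:rho}, $D=c'+s$ and $c\leq c'+2\rho(2\eta)$. Note that $\rho(2\eta)$ is $0$
or $1$. If it is $0$, then $x$ acts only on the second factor, and
$D-c\geq s=c'\geq2(m-1)\geq4$. This contradicts Lemma~\ref{large}.

If it is $1$, then $D-c\geq s-2$, and the terms with $a=b$ contribute $m$ to $s$. In case
(a), the three terms belonging to $(1,2)$, $(2,3)$ and $(1,3)$ cannot all vanish, because
the first two weights minus the third give $2\eta$. Hence $D-c\geq m-1\geq2$. In case
(b), the terms belonging to $(a,b)$ and $(b,a)$ add up to at least $1$ for $a\neq b$.
Hence $D-c\geq m(m+1)/2-2\geq4$. Both are again contradictions.

\step{4. Root Vectors of Small Rank}
Suppose that a root vector of a simple ideal $\fa$ of $\fg_\C$ has rank at most two.
Write $V_\C=M\otimes M'$, where $M$ is irreducible under $\fa$ and $M'$ under the sum of
the other ideals. The rank is a multiple of $\dim M'$, so $\dim M'\leq2$. The case
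$\dim M'=2$ is impossible by step 3 and because $\C^2\otimes\C^2$ is orthogonal.
So $\fg_\C=\fa$. By Theorem~\ref{dynkin}, $G$ is $\SL(n,\R)$ or a conjugate of
$\Sp(n,\R)$.

\step{5. Remaining Cases}
Finally suppose that all root vectors have rank at least three. Then $n\geq4$, and each
root occurs at least three times among the differences $\mu_a-\mu_b$. By \eqref{eq:rho},
$2D\geq3c$. This gives $D\leq3$ in case (a) and $D\leq9$ in case (b).

No matrix $x-\lambda\id$ has rank one. For nilpotent $x$ this holds because the closure
of its orbit contains a root vector. For semisimple $x$, the image of $a_x$ contains a
root vector, and it would otherwise consist of matrices of rank at most two. So all
$n_i$ in \eqref{eq:D} are at most $n-2$, and $D\geq2n-4\geq4$. Thus we are in case (b),
with $n\leq6$ and $D\leq9$.

Up to duality, the only nonorthogonal irreducible modules of these dimensions not
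covered by steps 3 and 4 are $S^3\C^2$ and $S^5\C^2$ for $\fsl_2$, and $S^2\C^3$ for
$\fsl_3$. In the first two, $c=2$ and $D=\binom n2\geq6$, which contradicts (b).
In the third, the partition $(n_i)$ is $(3,2,1)$ or has at least five parts. Hence
$D\geq11$, which is impossible as well.
\end{proof}

The second main theorem is now immediate.

\begin{corollary}
Let $n\geq3$ and let $G\subseteq\SL(n,\R)$ be a connected Lie subgroup acting
irreducibly. Then $\pm G$ is sufficient if and only if $G$ is conjugate to $\SL(n,\R)$,
$\Sp(n,\R)$, $\SL(n/2,\C)$ or $\mathrm U(1)\cdot\SL(n/2,\C)$.
\end{corollary}
\begin{proof}
For these groups, $\pm G$ is sufficient by Lemmas~\ref{criterion} and~\ref{sl} and
Corollary~\ref{positive}. Conversely, let $\pm G$ be sufficient. By Lemma~\ref{dehn}, $G$
preserves no nondegenerate symmetric form. By Lemmas~\ref{hadwiger} and~\ref{large},
Theorem~\ref{list} applies.
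\end{proof}

\section{Main Results on Symplectic Valuations}

In this section we remove the assumption of simplicity from Theorem~\ref{sp}. In
Euclidean geometry, the volume on lower dimensional subspaces extends to an invariant
valuation, namely an intrinsic volume. We first show that symplectic area has no such
extension. The $\omega$-orthogonal complement of $E$ is denoted by $E^\omega$.

\begin{lemma}\label{four}
Let $n=4$. Every $\Sp(4,\R)$-invariant valuation $\Phi$ of degree two vanishes on all
polygons in symplectic planes.
\end{lemma}
\begin{proof}
The valuation $\Phi$ vanishes on points and segments. By Theorem~\ref{hom} and the
invariance, it is a fixed additive function of symplectic area on all symplectic planes.
Put
\[
  b(P,Q)=\Phi(P+Q)-\Phi(P)-\Phi(Q).
\]

\step{1. Segments}
Let $v\neq o$. We claim that $\psi_v(Q)=b([o,v],Q)$ depends only on the interval
$\omega(v,Q)$. The set $(Q+[o,v])\setminus Q$ is a fundamental domain for the action of
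$\Z v$ on $Q+\R v$. Two such domains for the same cylinder are equidecomposable by
translations. So by Theorem~\ref{linear}, $\psi_v$ is a valuation on $\cP(V/\R v)$, and
$\psi_{Nv}=N\psi_v$. Since $\psi_{Nv}(NQ)=N^2\psi_v(Q)$, it has degree one.

Choose $u$ with $\omega(v,u)=1$, put $S=\lin\{u,v\}^\omega$, and identify $V/\R v$ with
$S\oplus\R u$. The maps $g_{v,z}$ with $z\in S$ fix $v$ and induce all shears along $S$.
The symplectic map $h_N$ with $h_Nv=Nv$, $h_Nu=u/N$ and $h_N|_S=\id$ gives
\[
  \psi_v(Q)=\psi_{Nv}(h_NQ)=\psi_v(Nh_NQ)=\psi_v(\delta_NQ)
\]
for $N\geq1$. By Lemma~\ref{partial}, $\psi_v(Q)=\psi_v(\delta_0Q)$. This proves the
claim, since $\delta_0Q=\omega(v,Q)u$.

\step{2. Triangles}
Let $E=\lin\{p_1,p_2\}$ be a symplectic plane, $A=\conv\{o,p_1,p_2\}$, and $\pi$ the
projection onto $E$ along $E^\omega$. Let $B$ be a triangle in a plane complementary to
$E$ whose vertices are mapped by $\pi$ into $\Z p_1+\Z p_2$. We claim that
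\begin{equation}\label{eq:proj}
  b(A,B)=b(A,\pi B).
\end{equation}
Let $\Phi'(P)=\Phi(P)-\Phi(\pi P)$ and $b'(P,Q)=b(P,Q)-b(\pi P,\pi Q)$. By step 1, $b'$
vanishes if one argument is a segment parallel to $E$.

Let $x_0,\ldots,x_4$ be affinely independent, and denote convex hulls of these points by
their lists of indices. The canonical dissection cuts the doubled simplex $2\cdot[01234]$
successively into the pieces $[0\ldots j]+[j\ldots4]$, $0\leq j\leq4$, along the sections
$[0\ldots j]+[j+1\ldots4]$, $0\leq j\leq3$. Since $\Phi'$ has degree two, this gives
\begin{align*}
  2\Phi'([01234])={}&b'([01],[1234])+b'([012],[234])+b'([0123],[34])\\
  &-b'([01],[234])-b'([012],[34]).
\end{align*}
Let $[012]$ be a translate of $A$. Then the two terms with first argument $[01]$ vanish,
and
\[
  b'(A,[234])=2\Phi'([01234])-b'([0123],[34])+b'([012],[34]).
\]
The right side is symmetric in $x_0,x_1,x_2$. Hence $b'(A,B)$ does not change if one
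vertex of $B$ is moved by an edge vector of $A$. Such moves do not change the image of
$B$ in $V/E$, and finitely many of them turn $B$ into a triangle $B_0\subset E^\omega$.
Thus $b'(A,B)=b'(A,B_0)=b(A,B_0)$.

The valuation $b(\cdot,B_0)$ on $\cP(E)$ is $\SL(E)$-invariant. It is simple by step 1
and has degree one by Theorem~\ref{hom}(i). So it vanishes by Lemma~\ref{sl}. This proves
\eqref{eq:proj}.

\step{3. Symmetry}
Let $\omega(p_1,p_2)=a\neq0$. Choose $w_1,w_2\in E^\omega$ with $\omega(w_1,w_2)=2a$, and
put
\[
  q_1=p_2+w_1,\qquad q_2=p_1+w_2,\qquad B=\conv\{o,q_1,q_2\}.
\]
Then $\omega(q_1,q_2)=a$, so $\Phi(B)=\Phi(A)$. The plane $E'=\lin\{q_1,q_2\}$ is
complementary to $E$. The projection onto $E'$ along its $\omega$-orthogonal complement
is
\[
  \pi'y=\tfrac1a\big(\omega(y,q_2)q_1+\omega(q_1,y)q_2\big),
\]
so $\pi'p_1=-q_2$ and $\pi'p_2=-q_1$. Hence $\pi B=A$ and $\pi'A=-B$. We apply
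\eqref{eq:proj} twice, the second time with the roles of $A$ and $B$ exchanged.
Since $B+(-B)$ has six times the area of $B$, we get
\[
  2\Phi(A)=b(A,A)=b(A,B)=b(-B,B)=4\Phi(B)=4\Phi(A).
\]
So $\Phi(A)=0$. As $a$ was arbitrary, the lemma follows.
\end{proof}

We conclude with the nontrivial direction of the third main theorem.

\begin{corollary}
Every $\Sp(n,\R)$-invariant valuation has the form $c+\xi\circ\vol$ with $c\in\R$ and
$\xi$ additive.
\end{corollary}
\begin{proof}
By Theorem~\ref{hom}, it suffices to exclude an invariant valuation $\Phi\neq0$ of degree
$k$ with $0<k<n$. Let $U$ be a subspace of minimal dimension such that $\Phi$ is nonzero
on $\cP(U)$. Then $U\neq\{o\}$, and the restriction of $\Phi$ to $\cP(U)$ is simple.

Let $S=U\cap U^\omega$ and choose a complement of $S$ in $U$. The shears of $U$ along $S$
and the maps $\delta_N$ with $N\geq1$ preserve $\omega|_U$. By Witt's theorem they extend
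to symplectic maps of $V$. So Lemma~\ref{partial} gives $\Phi(P)=\Phi(\delta_0P)$ for
$P\in\cP(U)$. By simplicity this forces $S=\{o\}$, so $U$ is symplectic. By
Theorems~\ref{sp} and~\ref{hom}, $\dim U=k$ and $\Phi=\xi\circ\vol_k$ on $\cP(U)$, where
$\xi\neq0$ is additive. In particular $2\leq k\leq n-2$.

Choose symplectic planes $E\subseteq U$ and $E'\subseteq U^\omega$, and a parallelotope
$K$ of volume one in $U\cap E^\omega$. The degree two component of the valuation
$P\mapsto\Phi(K+P)$ on $\cP(E\oplus E')$ is $\Sp(4,\R)$-invariant. On $\cP(E)$ it equals
$\xi\circ\vol_2\neq0$. This contradicts Lemma~\ref{four}.
\end{proof}

\end{document}
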